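\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[margin=1in]{geometry}
\usepackage[sf,bf]{titlesec}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\p}{\mathbf{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\sffamily\bfseries Causal Secondary Analysis of Linked Data\\ without a Model for Mismatch Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mismatched records in a linked file bias estimates of the average treatment effect (ATE). Existing corrections for secondary analysis need either an audit sample or correct parametric models for both the outcome distribution and the mismatch probability. We show that neither is needed when the potential outcomes are regression functions plus independent noise. The mismatch probability, the propensity score, the regression functions and the noise distribution may all be unknown and nonparametric. However covariates, exposure and outcome are divided between two files, the ATE is identified, apart from one exceptional configuration in which identification can fail. Boundedness conditions suffice for consistent estimation. For linear or sufficiently smooth regression functions, and under a non-degeneracy condition, we obtain a $\sqrt n$-consistent estimator and valid confidence intervals. No smoothness of the mismatch probability or the propensity score is required. We also show that the assumption on the noise cannot simply be dropped, even if the mismatch probability, the propensity score and the outcome means all follow known parametric forms.
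\end{abstract}

\section{Introduction}
Observational studies often draw confounders, exposure and outcome from different sources. When these sources share no unique identifier, they are merged by record linkage, and some of the resulting records combine information on different individuals. Such mismatches distort the associations on which causal conclusions rest \cite{Kamat,Lahiri}.

A secondary analyst sees the linked file but not the process that produced it. The probability of a mismatch is then the part of the model about which least is known, and it may well depend on the confounders. This paper asks whether the ATE can be estimated without modeling that probability at all.

\medskip\noindent{\bfseries Contributions and Related Work}.
Our starting point is the work of Slawski \cite{S}, which builds on the mixture approach of \cite{S2,Bukke}. It considers three ways of dividing the variables between two files and constructs estimating equations from imputed mismatch indicators. Its central result, Proposition 3, states that the equation for the ATE is unbiased if a Gaussian linear outcome model and a parametric mismatch model are both correct. Without the outcome model, \cite{S} turns to an audit sample. Robustness against a wrong mismatch model is left as an open question.

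We remove the mismatch model, the normality assumption and the linear form, and we use no audit sample. What remains of the outcome model is additive noise that is independent of the covariates. Under this assumption we prove the following.
\begin{itemize}
\item[(i)] The ATE is identified in all three scenarios, with one explicit exception (Theorem \ref{thm:id}). Under boundedness conditions it can be estimated consistently (Theorem \ref{thm:cons}).
\item[(ii)] There are explicit estimating equations that are unbiased for every mismatch probability, propensity score and noise distribution (Proposition \ref{prop:ee}).
\item[(iii)] For linear or smooth regression functions in non-degenerate designs, these equations yield a $\sqrt n$-consistent estimator and valid confidence intervals (Theorem \ref{thm:clt}). The result allows for the dependence that arises when mismatched records are permuted within the file.
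\end{itemize}
The open question thus has a positive answer. It has a negative one if multiple robustness is taken to mean that any one of the three working models may fail: Proposition \ref{prop:limits} shows that no estimator has this property.

Two recent papers treat related problems. Robach et al.\ \cite{Robach} study selection caused by linkage, and identify effects when false links become negligible or when linkage is performed on the confounders. Ferman and Finamor \cite{Ferman} need no outcome model, but require a randomized treatment and candidate sets that contain the true record. Weighting corrections \cite{Lahiri,Chambers} require the linkage error rates as input.

Our identification argument is related to work on mixtures of regressions. Moment methods for a contaminated linear regression with a constant mixing proportion appear in \cite{BKV,Ekstrom}. Kitamura and Laage \cite{KL} combine independent errors with Fourier and Laplace transforms, and allow covariate-dependent weights. They exploit local variation in a continuous covariate. We use instead the fact that the contaminating component is a mixture of the correct ones, and need no continuity. In Scenario III, mismatch amounts to misclassification of a binary regressor, and identification in that case is essentially due to Chen, Hu and Lewbel \cite{CHL1,CHL2}. Our estimator uses established tools: series approximation \cite{Newey,AiChen} and a continuum of instruments \cite{Bierens}.

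\medskip\noindent{\bfseries Organization}.
The setup is given in \S\ref{sec:setup}. Identification, consistency and asymptotic inference are treated in \S\ref{sec:id}, \S\ref{sec:cons} and \S\ref{sec:ee}. The limits of robustness are the subject of \S\ref{sec:mis}, and \S\ref{sec:concl} lists what remains open. All proofs are in the appendix.

\medskip\noindent{\bfseries Notation}.
The main symbols are collected below. We write $\delta_m$ for the point mass at $m$, and $C$ for constants that do not depend on $n$.
\begin{center}\small
\begin{tabular}{|ll|ll|}\hline
$X\in\R^d$ & covariates & $h(x)$ & $\p(M=1\mid X=x)$\\
$E$ & binary exposure & $p(x)$ & $\p(E=1\mid X=x)$; $p_1=p$, $p_0=1-p$\\
$Y(e)$, $Y$ & potential, realized outcome & $\mu_e(x)$ & $\E[Y(e)\mid X=x]$\\
$M$ & mismatch indicator & $F$, $\varphi$ & noise law, its characteristic function\\
$O$ & linked record & $\tau$, $\tau(x)$ & ATE, $\mu_1(x)-\mu_0(x)$\\ \hline
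\end{tabular}
\end{center}

\section{Methodology}
\subsection{Setup}\label{sec:setup}
A unit consists of $(X,E,Y(0),Y(1),M)$, with $Y=Y(E)$. The target is $\tau=\E[Y(1)-Y(0)]$. As in \cite{S}, the triple $(X,E,Y)$ is divided into fragments $A$ and $B$, stored in separate files:
\[
\begin{array}{c|ccc}
 &\textsc{Scenario I}&\textsc{Scenario II}&\textsc{Scenario III}\\ \hline
A&(X,E)&X&(X,Y)\\
B&Y&(E,Y)&E
\end{array}
\]
The linked record is $O=(A,B^*)$, also written $(X,E^*,Y^*)$. If $M=0$, then $B^*=B$. If $M=1$, then $B^*$ comes from another unit, the \emph{donor}. The indicator $M$ is never observed. We assume the following.
\begin{itemize}
\item[{\bfseries(A1)}] $\{Y(0),Y(1)\}\indep\{M,E\}\mid X$.
\item[{\bfseries(A2)}] $M\indep E\mid X$.
\item[{\bfseries(A3)}] $0<p(X)<1$ and $h(X)<1$ almost surely.
\item[{\bfseries(A4)}] Given $M=1$, $B^*$ is independent of $A$ and has the law of $B$ given $M=1$.
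\item[{\bfseries(A5)}] $Y(e)=\mu_e(X)+\epsilon_e$ with $\E|\mu_e(X)|<\infty$, where each $\epsilon_e$ is independent of $X$ and has the same mean-zero law $F$.
\end{itemize}

\noindent{\bfseries Discussion}.
Conditions (A1)--(A4) hold in the model of \cite{S}, whose outcome model is the case of (A5) with linear $\mu_e$ and Gaussian $F$. Covariates that only inform the linkage are not needed and can be discarded. The functions $h,p,\mu_0,\mu_1$ are merely measurable, and $F$ need not be symmetric or have a density.

\medskip\noindent\emph{Sampling}.
The file $O_1,\dots,O_n$ is formed from $n$ i.i.d.\ units in one of two ways.
\begin{itemize}
\item \emph{External donors}. Donors are drawn independently from the law of a unit given $M=1$. The records are then i.i.d.
\item \emph{Shuffling}. Donors are assigned by a permutation of $\{i:M_i=1\}$ without fixed points. Given $M_1,\dots,M_n$, the permutation is independent of the units, and only $o_p(n)$ indices lie in cycles of length two. If there is a single mismatch, its donor is external.
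\end{itemize}
Shuffling includes uniformly random derangements and the single long cycle used in the simulations of \cite{S}. Our positive results hold under both schemes.

\medskip\noindent\emph{Mixture representation}.
Let $g_e=\p(E=e\mid M=1)$. Under (A1)--(A5), the law of $Y^*$ given $(X,E^*)=(x,e)$ is the convolution
\begin{equation}\label{eq:mix}
F*\{\alpha\,\delta_{\mu_e(x)}+(1-\alpha)\Gamma_{x,e}\},\qquad \alpha=\alpha(x,e)\in(0,1],
\end{equation}
with the following ingredients.
\begin{itemize}
\item Scenario I: $\alpha=1-h$, and $\Gamma_{x,e}=\Gamma$ is the law of $\mu_E(X)$ given $M=1$.
\item Scenario II: $\alpha=(1-h)p_e/\{(1-h)p_e+hg_e\}$, and $\Gamma_{x,e}=\Gamma_e$ is the law of $\mu_e(X)$ given $M=1$ and $E=e$.
\item Scenario III: $\alpha=\p(E=e\mid X=x,E^*=e)$, and $\Gamma_{x,e}=\delta_{\mu_{1-e}(x)}$. Since $\operatorname{Cov}(E,E^*\mid X)=(1-h)p_0p_1>0$, we have $\alpha(x,0)+\alpha(x,1)>1$.
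\end{itemize}
If $\p(M=1)=0$, then $\alpha=1$ and we set $\Gamma=\Gamma_e=\delta_0$.

\subsection{Identification}\label{sec:id}
Call a population \emph{exceptional} if it belongs to Scenario II and the larger of the supports of $\Gamma_0$ and $\Gamma_1$ has exactly two points.

\begin{theorem}\label{thm:id}
In any of the three scenarios, consider two populations that satisfy {\upshape(A1)--(A5)} and give the same law to the linked record $O$. If one of them is not exceptional, then they have the same $\mu_0$ and $\mu_1$ almost surely, and hence the same ATE.
\end{theorem}

The proof first separates $F$ from the mixing measures in \eqref{eq:mix}. For bounded $\mu_e$, this is possible because the Fourier transforms of these measures have no common complex zero. The proof then locates the atom $\mu_e(x)$. Proposition \ref{prop:limits}(b) shows that the exception is needed.

\subsection{A Consistent Estimator}\label{sec:cons}
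For estimation we add a boundedness condition.
\begin{itemize}
\item[{\bfseries(A6)}] $|\mu_e|\le\frac12$, $F$ has variance at most $\frac14$, $h\le1-\delta$ and $\delta\le p\le1-\delta$ for a known $\delta>0$.
\end{itemize}
Any known bounds on $\mu_e$ and on the variance can be brought to this form by rescaling $Y$. Let $\mathcal V=[0,1-\delta]\times[\delta,1-\delta]\times[-\frac12,\frac12]^2$, and let $\mathcal F$ be the set of mean-zero laws with variance at most $\frac14$.

Put $\xi(e,t)=I(E^*=e)\exp(itY^*)$. We regard $\xi$ as an element of $L^2(\{0,1\}\times\R)$, with counting measure in $e$ and standard normal measure in $t$. Its conditional mean given $X$ depends only on the \emph{attributes} $V=(h,p,\mu_0,\mu_1)(X)$, their law $Q$, and $F$. It equals
\begin{equation}\label{eq:Psi}
\Psi(V;Q,F)(e,t)=\varphi(t)\{(1-h)p_e\exp(it\mu_e)+h\Lambda_e(t)\},
\end{equation}
where in Scenarios I, II and III, respectively, $\Lambda_e(t)$ is
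\[
p_e\frac{\E_Q[h\sum_jp_j\exp(it\mu_j)]}{\E_Qh},\qquad
\frac{\E_Q[hp_e\exp(it\mu_e)]}{\E_Qh},\qquad
\frac{\E_Q[hp_e]}{\E_Qh}\sum_jp_j\exp(it\mu_j).
\]
We set $\Lambda_e=0$ if $\E_Qh=0$.

Fix nested finite partitions of $\R^d$ that generate the Borel sets, the $n$th having $o(n)$ cells. Let $\wh\Psi_i$ be the average of the $\xi_j$ over the cell containing $X_i$. Choose $\wt V_i=(\wt h_i,\wt p_i,\wt m_{0i},\wt m_{1i})\in\mathcal V$ and $\wt F\in\mathcal F$ to minimize
\begin{equation}\label{eq:pilot}
\frac1n\sum_{i=1}^n\|\wh\Psi_i-\Psi(\wt V_i;\wt Q,\wt F)\|^2,
\end{equation}
where $\wt Q$ is the empirical law of the $\wt V_i$.

\begin{theorem}\label{thm:cons}
Suppose {\upshape(A1)--(A6)} hold and the population is not exceptional. Then, in probability, $n^{-1}\sum_i\{\wt m_{ei}-\mu_e(X_i)\}^2\to0$ for $e=0,1$, and $\wt F\to F$ weakly. In particular,
\[
\frac1n\sum_{i=1}^n(\wt m_{1i}-\wt m_{0i})\to\tau .
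\]
If $\Gamma$ (Scenario I) or each $\Gamma_e$ (Scenario II) has at least three support points, then also $n^{-1}\sum_i[\{\wt h_i-h(X_i)\}^2+\{\wt p_i-p(X_i)\}^2]\to0$.
\end{theorem}

\subsection{Estimating Equations and Asymptotic Inference}\label{sec:ee}
Rather than estimate the weight $\alpha$ in \eqref{eq:mix}, we project it out. Identify $\R\times\mathbb C^2$ with Euclidean $\R^5$, and let
\[
T(y)=(y,\exp(iy),\exp(2iy)),\qquad c(m)=(m,v_1\exp(im),v_2\exp(2im)).
\]
When $v_t=\varphi(t)$, $c(m)$ is the mean of $T(m+\epsilon_e)$. For a record with $(X,E^*)=(x,e)$, write $c=c(\mu_e(x))$ and $\nu=\int c(m)\,\Gamma_{x,e}(dm)$. Then \eqref{eq:mix} gives
\begin{equation}\label{eq:line}
\E[T(Y^*)\mid X,E^*]=\nu+\alpha w,\qquad w=c-\nu .
\end{equation}
The conditional mean thus lies on a line that is determined by $\mu=(\mu_0,\mu_1)$ and a finite-dimensional parameter $\theta$. This parameter consists of $(v_1,v_2)$ together with one vector $\nu\in\R^5$ in Scenario I, and two vectors $\nu_0,\nu_1$ in Scenario II. In Scenario III, $\nu=c(\mu_{1-e}(x))$ and $\theta=(v_1,v_2)$. The true value is denoted by $\theta_0$.

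Let $\Pi=|w|^2I_5-ww^\top$, let $\partial c$ be the derivative of $m\mapsto c(m)$, and put $q_j=\Pi\,\partial c(\mu_j(x))$. Define
\[
\lambda=q_e\quad\text{(Scenarios I, II)},\qquad
\lambda=|q_{1-e}|^2q_e-(q_0\cdot q_1)\,q_{1-e}\quad\text{(Scenario III)}.
\]
Let $b(x)\in\R^J$ be a vector of basis functions. Let $\Phi$ be a feature map into a real Hilbert space with $\langle\Phi(x,e),\Phi(x',e')\rangle=I(e=e')\exp(-|x-x'|^2/2)$. Our estimating function $g(O;\mu,\theta)$ has the blocks
\begin{align*}
g^{(1)}&=\big(I(E^*=e)\,b(X)\ \lambda\cdot\{T(Y^*)-\nu\}\big)_{e=0,1},\\
g^{(2)}&=\Pi\{T(Y^*)-\nu\}\otimes\Phi(X,E^*),\\
g^{(3)}&=Y^*-\mu_E(X)\qquad\text{(Scenario I only)}.
\end{align*}
None of them involves $h$ or $p$. The next statement is our counterpart of \cite[Proposition 3]{S}.

\begin{prop}\label{prop:ee}
Under {\upshape(A1)--(A5)}, at the true $(\mu,\theta_0)$, the blocks $g^{(1)}$ and $g^{(2)}$ have conditional mean zero given $(X,E^*)$. Moreover, $g^{(3)}$ and $\mu_1(X)-\mu_0(X)-\tau$ have mean zero.
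\end{prop}

To pass from unbiasedness to inference, we need two further conditions.
\begin{itemize}
\item[{\bfseries(A7)}] $X$ takes values in a compact set $\mathcal X$, and $\mu_0,\mu_1$ belong to a known compact set $\mathcal H\subset C(\mathcal X)$. The basis may depend on $n$. It satisfies $J^3/n\to0$ and $\sup_x|b(x)|^2\le CJ$, the eigenvalues of $\E[b(X)b(X)^\top]$ lie in $[1/C,C]$, and $\inf_\beta\sup_x|\mu_e(x)-b(x)^\top\beta|=o(n^{-1/2})$.
\item[{\bfseries(A8)}] In Scenario I, $\Gamma$ has infinite support. In Scenario II, $\Gamma_0$ and $\Gamma_1$ have infinite support and $p(X)$ is not constant. In Scenario III, either $|\tau(X)|$ is bounded away from zero, or the basis is fixed and $\p(\tau(X)=0)=0$.
\end{itemize}
Condition (A7) covers linear models with bounded regressors, with $b$ fixed. It also covers H\"older balls of smoothness $s>3d/2$, using tensor-product splines, when $X$ has a density on a cube that is bounded above and away from zero (cf.\ \cite{Newey}). Excluding a constant $p$ in Scenario II costs little, since the difference in means in File B is then a valid estimator. After rescaling, the main simulation design of \cite{S} satisfies (A1)--(A8) in all three scenarios.

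\medskip\noindent{\bfseries Estimator}.
Let $\wt\mu_e$ be a least squares fit in $\mathcal H$ to the pairs $(X_i,\wt m_{ei})$, and let $\wt\theta$ be the value of $\theta$ implied by $(\wt Q,\wt F)$. For $\eta=(\beta_0,\beta_1,\theta)$, put
\[
G_n(\eta)=\frac1n\sum_{i=1}^n g(O_i;b^\top\beta_0,b^\top\beta_1,\theta),\qquad
\varrho(\eta)=\max_{i,e}|b(X_i)^\top\beta_e-\wt\mu_e(X_i)|+|\theta-\wt\theta|,
\]
and define
\begin{equation}\label{eq:est}
\wh\eta\in\operatorname*{argmin}_\eta\ \|G_n(\eta)\|^2+(nJ)^{-1/2}\varrho(\eta)^2,\qquad
\wh\tau=\frac1n\sum_{i=1}^n b(X_i)^\top(\wh\beta_1-\wh\beta_0).
\end{equation}
The penalty serves only to select the correct root.

\medskip\noindent{\bfseries Standard errors}.
Let $D$ be the derivative of $\E g(O;\mu_0+b^\top\beta_0,\mu_1+b^\top\beta_1,\theta)$ at $(0,0,\theta_0)$, and let $\ell=(-\E b(X),\E b(X),0)$. Put
\[
\psi_n(O)=\tau(X)-\tau-\big\langle D(D^*D)^{-1}\ell,\ g(O;\mu,\theta_0)\big\rangle .
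\]
For a function $\psi$ of a record, let $\psi_A=\E[\psi(\cdot,B)\mid M=1]$ and $\psi_B=\E[\psi(A,\cdot)\mid M=1]$, both centered to have mean zero given $M=1$. Define
\begin{equation}\label{eq:var}
K(\psi)=\E[M\psi_A(A)\psi_B(B)],\qquad
\sigma^2(\psi)=\begin{cases}\E\psi(O)^2&\text{(external donors)},\\ \E\psi(O)^2+2K(\psi)&\text{(shuffling)}.\end{cases}
\end{equation}
The term $K$ is absent from the usual sandwich formula. It arises because, under shuffling, both fragments of a mismatched unit appear in the file, in different records.

To obtain $\wh\psi$, evaluate $\psi_n$ at $(\wh\eta,\wh\tau)$ and replace $D$ and $\ell$ by their sample versions. Estimate $\E\psi_n^2$ by $n^{-1}\sum_i\wh\psi(O_i)^2$. In Scenario III, $K(\psi_n)=0$ and we use zero as its estimate. In Scenarios I and II, compute $K(\wh\psi)$ under the following fitted law: $X=X_i$ for a uniform index $i$; $M$ and $E$ are independent Bernoulli variables with means $\wt h_i$ and $\wt p_i$; and $T(Y)$ has the fitted conditional mean $c$. This suffices because $\wh\psi$ is affine in $T(Y^*)$. Call the resulting variance estimate $\wh\sigma^2$.

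\begin{theorem}\label{thm:clt}
Under {\upshape(A1)--(A8)}, in each scenario and under either sampling scheme,
\[
\wh\tau-\tau=\frac1n\sum_{i=1}^n\psi_n(O_i)+o_p(n^{-1/2})=O_p(n^{-1/2}),
\]
and $\wh\sigma^2-\sigma^2(\psi_n)\to0$ in probability. If $\liminf_n\sigma^2(\psi_n)>0$, then $\sqrt n(\wh\tau-\tau)/\wh\sigma\to N(0,1)$ in distribution.
\end{theorem}

\subsection{Model Misspecification}\label{sec:mis}
The results above cannot be affected by a wrong model for $h$ or $p$, since they use none. One may hope that correct models for $h$ and $p$ could in turn make up for a failure of (A5). They cannot.

\begin{prop}\label{prop:limits}
{\upshape(a)} In each scenario there are two populations satisfying {\upshape(A1)--(A4)} that have the same law of $O$ and different ATEs. In both, $h$ and $p$ are logistic and the $\mu_e$ are linear. The first also satisfies {\upshape(A5)} with Gaussian noise.

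{\upshape(b)} In Scenario II there are two exceptional populations satisfying {\upshape(A1)--(A5)} that have the same law of $O$ and different ATEs. In both, $h$ and $p$ are logistic, the $\mu_e$ are linear, and the noise is Gaussian.
\end{prop}

With external donors, the two populations in (a) generate identically distributed files. Hence no estimator is consistent whenever any two of the mismatch, outcome and propensity score models of \cite{S} are correct. Part (b) shows that even all three models together do not guarantee identification.

If $h$ is known from outside the file, then (A5) is unnecessary and ordinary double robustness can be restored. The following identity is a covariate-dependent version of the corrections in \cite{Lahiri,Chambers}. For bounded working functions $\bar\mu_e$ and a working propensity score $\bar p\in[\delta,1-\delta]$, let
\[
S(A,B)=\bar\mu_1(X)-\bar\mu_0(X)+\frac{E\{Y-\bar\mu_1(X)\}}{\bar p(X)}-\frac{(1-E)\{Y-\bar\mu_0(X)\}}{1-\bar p(X)}
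\]
be the augmented score of \cite{Robins}.

\begin{prop}\label{prop:dr}
Suppose {\upshape(A1)--(A4)} hold, $\E|Y(e)|<\infty$, $h\le1-\delta$ and $\p(M=1)>0$. Let $\omega=h/(1-h)$, and let $(A_1,B_1^*)$ and $(A_2,B_2^*)$ be independent linked records. If $\bar\mu=\mu$ or $\bar p=p$, then in each scenario
\[
\E[\{1+\omega(X_1)\}S(A_1,B_1^*)]-\frac{\E[\omega(X_1)\omega(X_2)S(A_1,B_2^*)]}{\E\omega(X)}=\tau .
\]
\end{prop}

\section{Conclusion}\label{sec:concl}
Under additive independent noise, the linked file by itself carries enough information to correct the ATE for mismatch error of unknown form. Several questions remain. Theorem \ref{thm:clt} is pointwise in the population, and we do not claim that $\wh\tau$ is efficient or that the threshold $s>3d/2$ is sharp. Condition (A8) leaves out finitely supported designs in Scenarios I and II, and an identically zero effect in Scenario III. For these cases we have only Theorem \ref{thm:cons}. Finally, \eqref{eq:pilot} and \eqref{eq:est} are non-convex problems, and we have not studied their computation or finite-sample behavior.

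\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Proof of Theorem \ref{thm:id}}\label{app:id}
Primes refer to the second population. Let $(\alpha,m)$ be a random element of $(0,1]\times\R$. We call $\Gamma$ a \emph{mismatch law} for $(\alpha,m)$ if $\Gamma=\E[W\delta_m]$ for some $W\ge0$ with $\E W=1$ and $\{W>0\}=\{\alpha<1\}$, or if $\alpha=1$ a.s.\ and $\Gamma=\delta_0$. Write $\gamma$ for the characteristic function of $\Gamma$, and put
\[
N=\alpha\delta_m+(1-\alpha)\Gamma,\qquad L(t)=\alpha e^{itm}+(1-\alpha)\gamma(t).
\]

\begin{lemma}\label{lem:id}
Let $(\alpha,m)$ and $(\alpha',m')$ be defined on one probability space, with mismatch laws $\Gamma$ and $\Gamma'$. Let $\varphi,\varphi'$ be characteristic functions of mean-zero laws, and suppose that $\varphi L=\varphi'L'$ a.s. Then $\varphi=\varphi'$ near the origin, and the following hold.
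\begin{itemize}
\item[(a)] If $\Gamma$ has at least three support points, then $(\alpha,m)=(\alpha',m')$ a.s.
\item[(b)] If $\p(m\ne m')>0$, then $\Gamma$ has exactly two support points, $N=N'$ a.s., and $m,m'$ have different laws. Moreover, on $\{\alpha<1\}$ the ratio $(1-\alpha)/(1-\alpha')$ is finite and not a.s.\ constant.
\end{itemize}
\end{lemma}

\begin{proof}
We discard null sets without comment. Let $\mathcal I$ be a compact interval around $0$ on which $\varphi\varphi'\ne0$, and put $\rho=\varphi/\varphi'$. Then $L'=\rho L$ on $\mathcal I$. Also $\rho(0)=1$, and $\rho$ has derivative zero at the origin. To prove $\rho=1$, it therefore suffices to show that $\rho(t)=a_1e^{a_2t}$ for complex constants $a_1,a_2$.

\medskip\noindent\emph{Step 1: $\rho=1$ when $m$ and $m'$ are bounded.}
All realizations of $L$ and $L'$ are then entire functions of exponential type. So $\rho$ extends meromorphically, and $L'=\rho L$ on $\mathbb C$.

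The realizations of $L$ have no common zero. Indeed, if $L(z)=0$ a.s., then $\alpha<1$, $\gamma(z)\ne0$ and
\[
e^{izm}/\gamma(z)=-(1-\alpha)/\alpha<0\quad\text{a.s.}
\]
Multiplying by $W$ and taking expectations gives $1<0$. Consequently $\rho$ has no pole, and by symmetry it has no zero. Any realization of $L$ thus has the same zeros as the corresponding $L'$, with multiplicities. Hadamard's factorization theorem gives $\rho(z)=a_1e^{a_2z}$.

\medskip\noindent\emph{Step 2: $\rho=1$ otherwise.}
By symmetry, assume that $m$ is unbounded, and pick sample points with $|m_k|\to\infty$. In $L^2(\mathcal I)$, let $R$ be the orthogonal projection onto the complement of $\operatorname{span}\{\rho\gamma,\gamma'\}$. Put $f_k=\rho e^{itm_k}$. The $f_k$ have constant positive norm and tend weakly to zero, so $f_k-Rf_k\to0$ in norm. Applying $R$ to $\rho L=L'$ gives
\begin{equation}\label{eq:weak}
f_k=(\alpha'_k/\alpha_k)\,Re^{itm'_k}+o(1).
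\end{equation}

Suppose that $m_k'\to y\in\R$ along a subsequence. The map $x\mapsto Re^{itx}$ is analytic and not identically zero, so it equals $(x-y)^j\{f+o(1)\}$ near $y$, for some $j\ge0$ and $f\ne0$. By \eqref{eq:weak}, a subsequence of $(f_k)$ then converges in norm, which is impossible.

Hence $|m'_k|\to\infty$, and $Re^{itm_k'}=e^{itm_k'}+o(1)$. Now \eqref{eq:weak} shows that $\alpha_k'/\alpha_k$ is bounded and that $\rho=(\alpha_k'/\alpha_k)e^{it(m_k'-m_k)}+o(1)$. Since $\rho\ne0$, the sequence $m_k'-m_k$ is bounded. Passing to a limit gives the required form of $\rho$.

\medskip\noindent\emph{Step 3: infinite support.}
We now have $L=L'$ on $\mathcal I$. So the signed measure $Z=\alpha\delta_m-\alpha'\delta_{m'}$ has Fourier transform $(1-\alpha')\gamma'-(1-\alpha)\gamma$ on $\mathcal I$. A finitely supported measure is determined by its transform on $\mathcal I$. The realizations of $Z$ therefore span a space of dimension at most two, and are all carried by one finite set $\mathcal S$.

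Suppose that $\Gamma$ has infinite support. With positive probability, $\alpha<1$ and $m\notin\mathcal S$. On this event $(\alpha,m)=(\alpha',m')$, which implies $\gamma=\gamma'$ on $\mathcal I$. So every realization of $Z$ has transform $(\alpha-\alpha')\gamma$ on $\mathcal I$. If $\alpha\ne\alpha'$ at some sample point, then $\gamma$ is smooth near zero and $\Gamma$ has the moments of a signed measure on $\mathcal S$. This gives $\int\prod_{y\in\mathcal S}(x-y)^2\,\Gamma(dx)=0$, a contradiction. Hence $\alpha=\alpha'$, $Z=0$ and $m=m'$. The same argument applies if $\Gamma'$ has infinite support.

\medskip\noindent\emph{Step 4: finite supports.}
Now $L$ and $L'$ are entire, so $N=N'$. If $\Gamma$ is a point mass, then $N=\delta_m$ and so $m'=m$.

Otherwise let $\mathcal S$ be the support of $\Gamma$, with $|\mathcal S|\ge2$. On $\{\alpha<1\}$, the measure $N$ has support $\mathcal S$. Hence $\alpha'<1$ there, and $\Gamma'$ also has support $\mathcal S$. On $\{\alpha=1\}$ it follows that $(\alpha',m')=(1,m)$. Put $r(y)=\Gamma'\{y\}/\Gamma\{y\}$ for $y\in\mathcal S$, and $\kappa=(1-\alpha)/(1-\alpha')$. Comparing atoms on $\{\alpha<1\}$ gives
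\begin{equation}\label{eq:ratio}
r(y)=\kappa\ \text{ for }y\in\mathcal S\setminus\{m,m'\},\qquad r(m)>\kappa>r(m')\ \text{ if }m\ne m'.
\end{equation}
Each $y\in\mathcal S$ is taken by $m$ with positive probability on $\{\alpha<1\}$.

Suppose that $\p(m\ne m')>0$. By \eqref{eq:ratio}, $r$ has a unique maximizer $y_+$ and a unique minimizer $y_-$, and $m\ne m'$ implies $(m,m')=(y_+,y_-)$. In particular, $\p(m'=y_+)<\p(m=y_+)$. If $\mathcal S$ contained a third point $y$, then on $\{\alpha<1,m=y\}$ we would have $m'=y$ and $r(y_+)=\kappa=r(y_-)$, which is false. So $|\mathcal S|=2$. Finally, $\kappa=r(y_+)$ on $\{\alpha<1,m=y_-\}$, whereas $\kappa<r(y_+)$ on $\{m\neq m'\}$. This proves (b).

If $|\mathcal S|\ge3$, then $m=m'$ by (b). By \eqref{eq:ratio}, $r$ is constant on $\mathcal S\setminus\{y\}$ for every $y\in\mathcal S$. So $r=1$ and $\kappa=1$, which proves (a).
\end{proof}

We prove the theorem in a form that is also needed in Appendix \ref{app:cons}. Let $V\sim Q$ and $V'\sim Q'$ be attribute vectors on one probability space, with $\Psi(V;Q,F)=\Psi(V';Q',F')$ a.s.\ and with the first population not exceptional. We show that $\mu_e=\mu_e'$ a.s. Setting $t=0$ in \eqref{eq:Psi} shows that $\pi_e=\Psi(e,0)>0$ is common to both populations. Dividing by $\pi_e$ shows that the laws \eqref{eq:mix} agree.

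\emph{Scenario I.} Here $p_e=\pi_e=p_e'$. Adjoin $E\sim\text{Bernoulli}(p)$ and apply the lemma with $\alpha=1-h$, $m=\mu_E$ and $W\propto h$. Since $\E N=\E[(1-h)\delta_m]+\E[h\delta_m]$ is the law of $m$, the conclusions of (b) contradict one another. So $m=m'$.

\emph{Scenario II.} Apply the lemma in each arm, with $m=\mu_e$, $1-\alpha=hg_e/\pi_e$ and $W\propto hp_e$. Suppose that $\p(\mu_e\ne\mu_e')>0$. Then $\Gamma_e$ has two support points, so $\Gamma_{1-e}$ has at least three. Part (a) gives $hg_{1-e}=h'g'_{1-e}$. Hence $hg_e/(h'g_e')$ is constant on $\{h>0\}$, contradicting (b).

\emph{Scenario III.} Fix a sample point. The two mixing measures in \eqref{eq:mix} have entire transforms $L_0,L_1$ of exponential type. Because $\alpha(x,0)+\alpha(x,1)>1$, the function $e^{iz\mu_0}$ is a linear combination of $L_0$ and $L_1$, so they have no common zero. As in Step 1, $\varphi=\varphi'$ near the origin, and the mixing measures agree. The union of their supports is $\{\mu_0,\mu_1\}$. The difference of their means is $\{\alpha(x,0)+\alpha(x,1)-1\}(\mu_1-\mu_0)$, whose sign determines the order of $\mu_0$ and $\mu_1$. \qed

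\medskip
We record two by-products. First, if all regression functions are bounded, then $L=L'$ everywhere and $L$ has isolated zeros, so $F=F'$. Second, if $\Gamma$ or both $\Gamma_e$ have at least three support points, then (a) gives $h=h'$ and $p=p'$. In Scenario II, this follows by summing $hg_e=h'g_e'$ over $e$ and using $(1-h)p_e=\pi_e-hg_e$.

\subsection{Sums over Linked Records}
\begin{lemma}\label{lem:sum}
Under either sampling scheme, the following hold.
\begin{itemize}
\item[(a)] If $f$ is Hilbert-valued and $\E f(O)=0$, then $\E\|\sum_if(O_i)\|^2\le3n\E\|f(O)\|^2$.
\item[(b)] Let $\psi_n$ be real-valued with $\E\psi_n(O)=0$, $\E\psi_n^2\le C$ and $\E[\psi_n^2I(|\psi_n|>\varepsilon\sqrt n)]\to0$ for all $\varepsilon>0$. If $\sigma^2(\psi_n)\to\sigma^2$, then $n^{-1/2}\sum_i\psi_n(O_i)\to N(0,\sigma^2)$ in distribution.
\end{itemize}
\end{lemma}

\begin{proof}
Only shuffling needs an argument. Condition on $M_1,\dots,M_n$ and the permutation. The units are then independent, and each record shares a unit with at most two others. The conditional mean of $f(O_i)$ is $\bar f(M_i)$, where $\bar f(j)=\E[f(O)\mid M=j]$. The sum of the $f(O_i)-\bar f(M_i)$ has second moment at most $3n\E\|f(O)-\bar f(M)\|^2$. It is orthogonal to the i.i.d.\ sum of the $\bar f(M_i)$. This gives (a).

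For (b), use the same decomposition, and pass to a subsequence along which all variances converge. Suppose that $j$ is the donor of $i$ in a cycle of length at least three. The two records share only unit $j$, and conditioning on that unit shows that their covariance is $\E[\psi_{n,A}(A)\psi_{n,B}(B)\mid M=1]$. There are $n\p(M=1)+o_p(n)$ such pairs. So the conditional variance of the centered sum, divided by $n$, is
\[
\E\{\psi_n(O)-\bar\psi_n(M)\}^2+2K(\psi_n)+o_p(1).
\]
List each cycle $(i_1,\dots,i_k)$ in the order $i_1,i_k,i_2,i_{k-1},\dots$ The summands then form a $2$-dependent array. By \cite[Theorem 1.1]{Janson}, for fixed $m$ the standardized row sums of a centered $m$-dependent triangular array that satisfies Lindeberg's condition are asymptotically standard normal. This applies here unless the limiting variance is zero, in which case the centered sum is negligible.

The remaining term $n^{-1/2}\sum_i\bar\psi_n(M_i)$ is a standardized binomial sum with variance $\E\bar\psi_n(M)^2$, and is a function of the conditioning variables. Multiplying the two limiting characteristic functions proves (b).
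\end{proof}

\subsection{Proof of Theorem \ref{thm:cons}}\label{app:cons}
Let $V_i$ be the true attributes of unit $i$, and let $\bar\Psi_n(X)$ be the conditional mean of $\xi$ given the cell of $X$. Suppose the $n$th partition has $k_n$ cells. Since $\|\xi\|=1$, Lemma \ref{lem:sum}(a), applied cell by cell, gives
\[
\E\frac1n\sum_i\|\wh\Psi_i-\bar\Psi_n(X_i)\|\le\frac1n\sum_{\text{cells }\mathcal C}\sqrt{3n\p(X\in\mathcal C)}\le\sqrt{3k_n/n}\to0 .
\]
By martingale convergence, $\bar\Psi_n(X)\to\Psi(V;Q,F)$ in $L^2$. All terms are bounded, so $n^{-1}\sum_i\|\wh\Psi_i-\Psi(V_i;Q,F)\|^2\to0$ in probability.

The set $\mathcal F$ and the set of laws on $\mathcal V^2$ are weakly compact. Suppose that $Q_k\to Q'$ and $F_k\to F'$. If $\E_{Q'}h>0$, then $\Psi(\cdot\,;Q_k,F_k)$ converges uniformly on $\mathcal V$ to the continuous function $\Psi(\cdot\,;Q',F')$. If $\E_{Q'}h=0$, the same is true of the first summand in \eqref{eq:Psi}. The second summand is then bounded by $h$, and vanishes in $L^2(Q_k)$.

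These facts show that \eqref{eq:pilot} is continuous and so has a minimizer. They also show that its value at $(V_1,\dots,V_n,F)$ tends to zero. Consequently
\[
\frac1n\sum_i\|\Psi(\wt V_i;\wt Q,\wt F)-\Psi(V_i;Q,F)\|^2\to0\quad\text{in probability}.
\]
Every subsequence has a further subsequence along which this convergence is almost sure. On such a sample path, take any joint limit point of $\wt F$ and of the empirical law of the pairs $(V_i,\wt V_i)$. It consists of a law $F'$ and the law of a pair $(V,V')$ with $V\sim Q$ and $\Psi(V;Q,F)=\Psi(V';Q',F')$ a.s.

By Appendix \ref{app:id}, $\mu_e'=\mu_e$ and $F'=F$. Under the additional support condition, $h'=h$ and $p'=p$ as well. The averages of squared differences in the theorem are integrals of bounded continuous functions on $\mathcal V^2$, so they tend to zero. \qed

\subsection{Proof of Proposition \ref{prop:ee} and a Bound on the Derivative}
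We have $\Pi w=0$ and $\lambda\cdot w=0$, so the first claim follows from \eqref{eq:line}. By (A4), $\E Y^*=\E Y=\E\mu_E(X)$. The last claim is the definition of $\tau$. \qed

\medskip
The proof of Theorem \ref{thm:clt} rests on the following lemma.

\begin{lemma}\label{lem:D}
Under {\upshape(A1)--(A8)}, $C^{-1}|\dot\eta|\le\|D\dot\eta\|\le C|\dot\eta|$ for all $\dot\eta$ and all large $n$.
\end{lemma}

\begin{proof}
Consider a direction $(\dot\mu_0,\dot\mu_1,\dot\theta)$ with $\dot\mu_e$ square integrable. Let $\dot c$ and $\dot\nu$ be the induced changes in $c$ and $\nu$, and put $\Delta=\alpha\dot c+(1-\alpha)\dot\nu$. Differentiating the identities $\Pi w=0$ and $\lambda\cdot w=0$ and using \eqref{eq:line}, we find that the blocks of the derivative of $\E g$ are
\begin{equation}\label{eq:D}
-\big(\E[I(E^*=e)\,b(X)\,\lambda\cdot\Delta]\big)_e,\qquad -\E[\Pi\Delta\otimes\Phi],\qquad -\E\dot\mu_E(X).
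\end{equation}
The upper bound follows from (A6) and (A7).

We first show that the direction is zero if the last two blocks vanish. The Gaussian kernel has a positive Fourier transform, so the second block vanishes only if $\Pi\Delta=0$ a.s. By (A6), $\re v_t\ge1-t^2/8>0$ for $t=1,2$. We may therefore write $\dot v_t=r_tv_t$ with $r_t\in\mathbb C$.

\medskip\noindent\emph{Scenarios I and II.}
In Scenario II, work within one arm. Write $m=\mu_{E^*}(X)$, $\dot m=\dot\mu_{E^*}(X)$ and $o=(1-\alpha)/\alpha$, and let
\[
\nu=(u,v_1\gamma_1,v_2\gamma_2),\qquad \dot\nu=(\dot u,v_1\dot\gamma_1,v_2\dot\gamma_2).
\]
Here $\gamma_t$ is the characteristic function at $t$ of $\Gamma$ or $\Gamma_e$, which is a non-degenerate law on $[-\frac12,\frac12]$. So $|\gamma_t|<1$ and $\gamma_1\ne0$. In particular $w\ne0$, and $\Delta$ is a real multiple of $w$. Hence, for some real random variable $a$,
\begin{align}
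\dot m+a(m-u)+o\dot u&=0,\label{eq:r0}\\
(r_t+it\dot m)e^{itm}+a(e^{itm}-\gamma_t)+o\dot\gamma_t&=0,\qquad t=1,2.\label{eq:rt}
\end{align}
By (A8), these equations hold at sample points with $o>0$ that give infinitely many values of $m\in[-\frac12,\frac12]$. An entire function vanishing at infinitely many of these values is identically zero.

Suppose that $\dot\gamma=(\dot\gamma_1,\dot\gamma_2)\ne0$. Regard \eqref{eq:rt} as four real linear equations in $(\dot m,a,o)$. The columns of the system are $\partial z(m)$, $z(m)$ and $\dot\gamma$, where $z(m)=(e^{itm}-\gamma_t)_{t=1,2}$. They are not linearly dependent for every $m$. If they were, the analytic curve $z$, taken modulo $\dot\gamma$, would stay on a line through the origin, whereas its values span $\R^4$. So some $3\times3$ minor is a nonzero trigonometric polynomial.

By Cramer's rule, apart from finitely many values of $m$, each of $\dot m,a,o$ equals a fixed trigonometric polynomial in $m$ divided by this minor. Equation \eqref{eq:r0} becomes $P(m)+mP_a(m)=0$, where $P$ is a trigonometric polynomial and $P_a$ is the numerator of $a$. This holds identically, so $P_a=0$. Thus $a=0$ and $\dot m=-o\dot u$ at all these points, and \eqref{eq:rt} reads
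\[
r_t=o\,(it\dot u-\dot\gamma_te^{-itm}).
\]
Take $t$ with $\dot\gamma_t\ne0$. As $m$ varies, the bracket moves on a circle. If $r_t=0$, it must vanish; otherwise it must lie on the line $\R r_t$. Either can happen for only finitely many $m\in[-\frac12,\frac12]$. This contradiction shows that $\dot\gamma=0$.

Now divide \eqref{eq:rt} by $e^{itm}$ and take real parts, to get $\re r_t+a\{1-\re(\gamma_te^{-itm})\}=0$. Eliminating $a$ gives
\[
(\re r_1)\{1-\re(\gamma_2e^{-2im})\}=(\re r_2)\{1-\re(\gamma_1e^{-im})\},
\]
identically in $m$. Since $\gamma_1\neq0$, the terms of frequency one give $\re r_2=0$, and so $a=0$ a.s. Therefore $\dot m$ equals a constant $\kappa$ a.s., with $r_t=-it\kappa$ and $\kappa+o\dot u=0$.

In Scenario I, the third block of \eqref{eq:D} gives $\kappa=0$. In Scenario II, $\kappa=ir_1$ is common to both arms. If it were nonzero, then $o=hg_e/\{(1-h)p_e\}$ would be a positive constant in each arm. Then $p$ would be constant, contrary to (A8). So $\kappa=0$ in both scenarios. It follows that $r_t=0$ and $\dot u=0$, and the direction is zero.

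\medskip\noindent\emph{Scenario III.}
Fix $x$, and put $s=\tau(x)$, so that $0<|s|\le1$. Since $\alpha(x,0)+\alpha(x,1)>1$, the equations $\Pi\Delta=0$ for $e=0,1$ show that the changes in $c(\mu_0)$ and $c(\mu_1)$ are both multiples of $c(\mu_1)-c(\mu_0)$. Comparing the coordinates belonging to $y$ and $e^{iy}$ gives
\[
r_1=k\dot\mu_0=-\bar k\dot\mu_1,\qquad k=\frac{\cos s-1}{s}+i\Big(\frac{\sin s}{s}-1\Big).
\]
The real and imaginary parts of $k$ are nonzero, so $\dot\mu_0=\dot\mu_1=0$. Both multiples then vanish, which gives $r_1=r_2=0$.

\medskip\noindent\emph{Positivity of $\lambda\cdot\partial c(\mu_e)$.}
In Scenarios I and II, this quantity is the Gram determinant of $w$ and $\partial c(\mu_e)$. Projecting onto the coordinate belonging to $e^{iy}$ shows that it is at least $|v_1|^4(1-|\gamma_1|)^2>0$.

In Scenario III, $\lambda\cdot\partial c(\mu_{1-e})=0$, and $\lambda\cdot\partial c(\mu_e)$ is positive provided that $w,\partial c(\mu_0),\partial c(\mu_1)$ are linearly independent. To check this, suppose $a_0\partial c(\mu_0)+a_1\partial c(\mu_1)=a\{c(\mu_1)-c(\mu_0)\}$. Then
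\[
a_0+a_1=as,\qquad a_0e^{-is/2}+a_1e^{is/2}=2a\sin(s/2).
\]
So $a_0=a_1$ and $a\{\tan(s/2)-s/2\}=0$, and all coefficients vanish. By continuity, $\lambda\cdot\partial c(\mu_e)$ is bounded away from zero if $|\tau(X)|$ is.

\medskip\noindent\emph{The lower bound.}
Suppose that $|\dot\eta_n|=1$ and $\|D\dot\eta_n\|\to0$ along a subsequence. The functions $\dot\mu_{e,n}=b^\top\dot\beta_{e,n}$ are bounded in $L^2$. We may assume that they converge weakly and that $\dot\theta_n$ converges. The last two blocks of \eqref{eq:D} are bounded linear maps that do not depend on $n$, so they vanish at the limit. By the above, the limit is zero. For a fixed basis, this already contradicts $|\dot\eta_n|=1$.

Otherwise, we have $\dot\theta_n\to0$. Taking the inner product of the first block with $(\dot\beta_{0,n},\dot\beta_{1,n})$ gives
\[
\sum_e\E\big[I(E^*=e)\,\alpha\,\{\lambda\cdot\partial c(\mu_e)\}\,\dot\mu_{e,n}^2\big]\to0 .
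\]
In every scenario, $\alpha(X,e)\p(E^*=e\mid X)\ge(1-h)p_e\ge\delta^2$. Hence $\dot\mu_{e,n}\to0$ in $L^2$, and $\dot\beta_{e,n}\to0$ by (A7). This is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}
\emph{Step 1: the pilot.}
By Theorem \ref{thm:cons}, $\wt\theta\to\theta_0$ in probability. The least squares property gives
\[
\sum_i\{\wt\mu_e(X_i)-\mu_e(X_i)\}^2\le4\sum_i\{\wt m_{ei}-\mu_e(X_i)\}^2=o_p(n).
\]
The uniform law of large numbers over the compact set $\mathcal H$ shows that $\wt\mu_e\to\mu_e$ in $L^2$. By compactness again, the convergence is uniform on the support of $X$, in probability.

\medskip\noindent\emph{Step 2: basic bounds.}
The function $g$ is smooth in $(\mu_0(X),\mu_1(X),\theta)$ and affine in $T(Y^*)$. Also $|Y^*|\le\frac12+|\epsilon^*|$, where $\epsilon^*\sim F$ is independent of $X$. By (A7), $\E|b|^2\le CJ$ and $\E|b|^4\le CJ^2$.

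Let $G_n^0=n^{-1}\sum_ig(O_i;\mu,\theta_0)$, which has mean zero by Proposition \ref{prop:ee}. We apply Lemma \ref{lem:sum}(a), using the Hilbert--Schmidt norm for operators. It gives $\|G_n^0\|=O_p(\sqrt{J/n})$. It also shows that the following differ from their means by $O_p(J/\sqrt n)$: the sample derivative at the truth, the sample Gram matrix of $b$, and $n^{-1}\sum_i(1+|Y_i^*|)b(X_i)b(X_i)^\top$. The last of these therefore has operator norm $O_p(1)$.

Let $\dot G_n$ be the derivative of $G_n$, and put $\operatorname{dist}(\eta)=\max_{i,e}|b(X_i)^\top\beta_e-\mu_e(X_i)|+|\theta-\theta_0|$. The mean value theorem and the Cauchy--Schwarz inequality give, uniformly over $\operatorname{dist}(\eta)\le1$,
\begin{equation}\label{eq:lip}
\|G_n(\eta)-G_n^0\|\le O_p(1)\operatorname{dist}(\eta),\qquad
\|\dot G_n(\eta)-D\|\le O_p(J/\sqrt n)+O_p(1)\operatorname{dist}(\eta).
\end{equation}

\medskip\noindent\emph{Step 3: expansion.}
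When the sample Gram matrix is nonsingular, the criterion in \eqref{eq:est} is coercive and $\wh\eta$ exists. Let $\eta_n$ consist of $\theta_0$ and the approximating coefficients from (A7). Then $\operatorname{dist}(\eta_n)=o(n^{-1/2})$, so $G_n(\eta_n)=G_n^0+o_p(n^{-1/2})$.

Since $J^3/n\to0$ and $\varrho(\eta_n)=o_p(1)$, the criterion at $\eta_n$ is $o_p((nJ)^{-1/2})$. Hence $\varrho(\wh\eta)=o_p(1)$ and $\operatorname{dist}(\wh\eta)=o_p(1)$. The function $\varrho$ is Lipschitz with constant $C\sqrt J$, so minimality implies
\begin{equation}\label{eq:foc}
|\dot G_n(\wh\eta)^*G_n(\wh\eta)|\le C(nJ)^{-1/2}\sqrt J\,\varrho(\wh\eta)=o_p(n^{-1/2}).
\end{equation}

Write $G_n(\wh\eta)=G_n(\eta_n)+\bar D(\wh\eta-\eta_n)$, where $\bar D$ is the average of $\dot G_n$ along the segment. By \eqref{eq:lip}, both $\bar D$ and $\dot G_n(\wh\eta)$ equal $D+o_p(1)$. Lemma \ref{lem:D} and \eqref{eq:foc} now give $|\wh\eta-\eta_n|=O_p(\sqrt{J/n})$. Therefore $\operatorname{dist}(\wh\eta)=O_p(J/\sqrt n)$, and both operators equal $D+O_p(J/\sqrt n)$. Substituting once more in \eqref{eq:foc}, and using $J^{3/2}/n=o(n^{-1/2})$, we obtain
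\[
\wh\eta-\eta_n=-(D^*D)^{-1}D^*G_n^0+o_p(n^{-1/2}).
\]
The vector $\ell$ is bounded by (A7), and its sample version has error $O_p(\sqrt{J/n})$. Hence
\[
\wh\tau-\tau=\frac1n\sum_i\{\tau(X_i)-\tau\}+\ell^\top(\wh\eta-\eta_n)+o_p(n^{-1/2}),
\]
which is the asserted expansion.

\medskip\noindent\emph{Step 4: the limit law.}
By Lemma \ref{lem:D}, $D(D^*D)^{-1}\ell$ has bounded norm. So $\psi_n=f_0(X,E^*)+f_1(X,E^*)\cdot T(Y^*)$, where the coefficients are dominated by a function $H_n(X)$ with $\E H_n^2\le C$ and $\sup H_n\le C\sqrt J=o(\sqrt n)$.

Thus $|\psi_n|\le CH_n(X)(1+|\epsilon^*|)$. Since $\epsilon^*$ is independent of $X$ and square integrable, $\E\psi_n^2\le C$ and Lindeberg's condition holds. Lemma \ref{lem:sum}(a) gives the $\sqrt n$ rate. Lemma \ref{lem:sum}(b), applied along subsequences, gives asymptotic normality with variance $\sigma^2(\psi_n)$.

\medskip\noindent\emph{Step 5: variance estimation.}
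The sample version of $D(D^*D)^{-1}\ell$ has error $O_p(J/\sqrt n)$, and $\operatorname{dist}(\wh\eta)$ is of the same order. The coefficients of $\wh\psi$ therefore differ from $f_0$ and $f_1$ by $O_p(J^{3/2}/\sqrt n)=o_p(1)$, uniformly over the points $(X_i,e)$. So $n^{-1}\sum_i(\wh\psi-\psi_n)^2(O_i)\to0$ in probability. Truncating $\psi_n$ at $\varepsilon\sqrt n$ and using Lemma \ref{lem:sum}(a) together with Lindeberg's condition shows that $n^{-1}\sum_i\psi_n(O_i)^2-\E\psi_n^2\to0$ in probability.

In Scenario III, $\E[T(Y)\mid X,M=1]$ lies on the line through $c(\mu_0)$ and $c(\mu_1)$. So $g$ has conditional mean zero given $(X,M=1)$ for either fixed value of the exposure argument. Hence $\psi_{n,B}=0$ and $K(\psi_n)=0$.

In Scenarios I and II, $K(\psi_n)$ is a fixed polynomial in $1/\E h(X)$ and finitely many expectations $\E[h(X)p_e(X)U(X)]$. Each $U$ is a product of two factors. The first is $1$ or a coordinate of $f_0$ or $f_1$, and the second is $1$ or a coordinate of $c(\mu_e(X))$. In particular, $\E U^2\le C$. Replacing the expectation by a sample average changes such a term by $o_p(1)$, as does replacing $U$ by its estimate. By Theorem \ref{thm:cons} and the Cauchy--Schwarz inequality, so does replacing $(h,p)$ by $(\wt h_i,\wt p_i)$. The estimate of $K$ is therefore consistent, and Slutsky's lemma completes the proof. \qed

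\subsection{Proofs of Propositions \ref{prop:limits} and \ref{prop:dr}}
\emph{Proposition \ref{prop:limits}(a).}
In the first population, let $X\sim\text{Bernoulli}(\frac12)$, $p(x)=(1+2x)/4$, $h=\frac34$ and $Y(e)=X+e+\epsilon$ with standard normal $\epsilon$. The ATE is $1$. Let $P$ be the law of $(A,B)$, with marginals $P_A$ and $P_B$.

In the second population, let $(A,B)$ have law $P'=\frac12(P+P_A\otimes P_B)$, and let $h'=\frac12$. Given $X$, draw $Y(e)$ from $P'(Y\in\cdot\mid X,E=e)$, independently of $(E,M)$. Since $P'$ has the same marginals as $P$, the linked record has law $\frac14P+\frac34P_A\otimes P_B$ in both populations. As $X$ is binary, the logistic and linear models are saturated and hold in both. It remains to compute the second ATE.
\begin{itemize}
\item In Scenario I, $\mu_e'(x)=\frac12(x+e)+\frac12\E Y$, so the ATE is $\frac12$.
\item In Scenario II, $(\mu_1'(0),\mu_1'(1))=(\frac32,\frac{19}{10})$ and $(\mu_0'(0),\mu_0'(1))=(\frac1{10},\frac12)$, so the ATE is $\frac75$.
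\item In Scenario III, $\operatorname{Cov}'(E,Y\mid X)=\frac3{32}$ and $\operatorname{Var}'(E\mid X)=\frac{15}{64}$, so the ATE is $\frac25$.
\end{itemize}

\noindent\emph{Proposition \ref{prop:limits}(b).}
Let $X$ be uniform on three points and coded by indicators, so that all models are again saturated. Let $\mu_0=0$ and let $F$ be standard normal. The values at the three points are as follows.
\[
\begin{array}{c|ccc|c}
 & h & p & \mu_1 & \text{ATE}\\ \hline
\text{first}&(\frac13,\frac13,\frac12)&(0.05,\,0.65,\,0.70)&(1,1,0)&2/3\\[.5ex]
\text{second}&(\frac13,\frac12,\frac13)&(0.05,\,0.70,\,0.65)&(0,1,0)&1/3
\end{array}
\]
Among mismatched units, the events $\{E=1,\mu_1=1\}$ and $\{E=1,\mu_1=0\}$ have probabilities $(0.2,0.3)$ in the first population and $(0.3,0.2)$ in the second. In both populations, the law of $(E^*,Y^*)$ given $X$ therefore puts weights $(0.1,0.1)$, $(0.5,0.1)$ and $(0.1,0.5)$, at the three points respectively, on the components $\delta_1\otimes N(1,1)$ and $\delta_1\otimes N(0,1)$. The remaining weight is on $\delta_0\otimes N(0,1)$. \qed

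\medskip\noindent\emph{Proposition \ref{prop:dr}.}
Let $\mathcal L_A$ be the law of $B$ given $A$, and let $\mathcal G$ be the law of $B$ given $M=1$. Given $A$, the fragment $B^*$ has law $(1-h)\mathcal L_A+h\mathcal G$. Since $\omega(1-h)=h$ and $h+\omega h=\omega$, we have, for bounded $f$,
\[
\E[\omega(X)f(B^*)]=\E[h(X)f(B)]+\E[\omega(X)h(X)]\int f\,d\mathcal G=\E\omega(X)\int f\,d\mathcal G .
\]
The second term in the proposition therefore equals $\E[\omega(X)\int S(A,\cdot)\,d\mathcal G]$. Because $(1+\omega)(1-h)=1$, the first term equals $\E S(A,B)$ plus the same quantity. Their difference is $\E S(A,B)$, which equals $\tau$ if $\bar\mu=\mu$ or $\bar p=p$. \qed

\end{document}
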